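\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\mathbb L}
\newcommand{\Cl}{\mathfrak C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}

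\title{Gaussian fluctuations for long-range\\ internal diffusion-limited aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fluctuations of internal diffusion-limited aggregation driven by a random walk whose increment $X$ may be unbounded. In every dimension, if $X$ is centred with finite variance, or is in the domain of normal attraction of an isotropic $\alpha$-stable law, $0<\alpha<2$, then the occupation field of the $m$-particle cluster, centred and divided by $\sqrt m$, converges to an explicit Gaussian field. On $\Z$, for $1<\alpha\le2$, the times taken to cover $[0,x]$ and $[-x,0]$ are jointly asymptotically normal, with explicit covariance. So are the two ends of the contiguous block around the origin (given a local tail bound when $\alpha\le4/3$). For centred walks on $\Z$ with finite variance, the inner radius obeys the limit law of the simple random walk case, with the same centring, if and only if $\PP(|X|>x)=o(x^{-5/2})$.
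\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Fluctuations of diffusion-generated growth}

In internal diffusion-limited aggregation (IDLA), random walkers leave the origin one at a time, and each settles at the first vacant site that it finds. The model is due to Meakin \& Deutch~\cite{md} and Diaconis \& Fulton~\cite{df}. For simple symmetric random walk (SSRW) on $\Z^d$, both its shape and its fluctuations are understood. The cluster is asymptotically a ball~\cite{lbg}, with at most logarithmic errors when $d\ge2$~\cite{ag,jls1}. Jerison, Levine \& Sheffield~\cite{jls} showed that the averaged errors converge to a variant of the Gaussian free field. Related central limit theorems are known for extended sources~\cite{darrow} and on cylinders~\cite{bsy}. For $d=1$ the cluster is an interval driven by Friedman's urn, and after $m$ steps its endpoints are asymptotically normal with variance $m/12$~\cite{df,freedman}.

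Much less is known when the walkers make long jumps. Blach\`ere~\cite{blachere} proved a shape theorem, and upper bounds on the errors, under moment conditions. On $\Z$, da~Costa, Thacker \& Wade~\cite{ctw} showed that the inner radius $r_m$ satisfies $r_m/m\to1/2$ for all centred walks of finite variance. For symmetric walks attracted to a stable law of index $\alpha\in(1,2)$, they bounded $r_m/m$ away from $0$ and $1/2$. A deterministic long-range relative of the model is studied in~\cite{fj}. We know of no central limit theorem for long-range IDLA.

The question behind~\cite{ctw} is how much of the behaviour of the SSRW model survives long jumps. We answer it at the level of fluctuations. The occupation field has Gaussian fluctuations for every $d\ge1$ and every $\alpha\in(0,2]$ (Theorem~\ref{thm:field}). In both regimes considered in~\cite{ctw} we find the limit law of the coverage times, and from it that of the edges of the filled block (Theorem~\ref{thm:edges}). Finally, we identify exactly which finite-variance walks reproduce the Friedman urn limit for $r_m$ (Theorem~\ref{thm:urn}).

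\subsection{Model and notation}

Let $\La\subset\R^d$ be a lattice of covolume one, so that $\La=\Z$ if $d=1$. Let $X$ be an $\La$-valued random variable, and let $S^{(1)},S^{(2)},\dots$ be independent random walks from $0$ with increments distributed as $X$. Set $\Cl_0:=\emptyset$ and, for $j\ge1$,
\[
\tau_j:=\inf\{n\ge0:S^{(j)}_n\notin\Cl_{j-1}\},\qquad Z_j:=S^{(j)}_{\tau_j},\qquad \Cl_j:=\Cl_{j-1}\cup\{Z_j\}.
\]
Thus $\#\Cl_m=m$; the index is shifted by one from that of~\cite{ctw}. We write $S$ for a generic walk, with law $\bP_y$ when started at $y$. Our hypotheses are the following, where $\alpha\in(0,2]$.
\begin{description}
\item[(I)] The walk $S$ is irreducible on $\La$.
\item[(D$_\alpha$)] For some $\beta>0$, $n^{-1/\alpha}S_n$ converges in distribution to the law with characteristic function $\exp(-\beta|\theta|^\alpha)$.
\end{description}
Every irreducible centred walk on $\Z^d$ with finite variance satisfies (D$_2$) after a volume-preserving linear map, which is why we allow a general lattice. For $d=1$, hypothesis (S$_\alpha$) of~\cite{ctw} is (D$_\alpha$) together with symmetry of $X$. We do not assume symmetry.

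Let $\zeta$ be the L\'evy process whose law at time $1$ is the limit in (D$_\alpha$). Put
\[
v:=\frac{\pi^{d/2}\,\Gamma(\alpha/2)}{\Gamma((d+\alpha)/2)},\qquad \rho_t:=(t/v)^{1/d},\qquad B_t:=\{y\in\R^d:|y|<\rho_t\}.
\]
Let $\cH_tf(y)$ be the expected value of $f$ at the point where $\zeta$, started at $y$, first lies outside $B_t$. Let $\nu_t$ be the measure on $\R^d$ with density $1$ on $B_t$, whose density at $y\notin B_t$ is $0$ if $\alpha=2$, and is
\begin{equation}\label{eq:nu}
\frac{\Gamma(1+d/2)}{\Gamma((d+\alpha)/2)\,\Gamma(1-\alpha/2)}\int_0^{\rho_t^2/|y|^2}s^{(d+\alpha)/2-1}(1-s)^{-\alpha/2}\ud s
\end{equation}
if $\alpha<2$. This density is less than $1$ for $|y|>\rho_t$. To first order, the cluster fills $B_m$ and is distributed according to $\nu_m$ (Proposition~\ref{prop:lln}). For a function $f$ on $\R^d$ we write $f_R(y):=f(y/R)$.

\subsection{Main results}

For $t>0$ and bounded, uniformly continuous $f:\R^d\to\R$, define
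\[
Y_N(t,f):=\frac1{\sqrt N}\sum_{y\in\La}f(y/N^{1/d})\Bigl(\one\{y\in\Cl_{\lfloor Nt\rfloor}\}-\PP(y\in\Cl_{\lfloor Nt\rfloor})\Bigr).
\]

\begin{theorem}\label{thm:field}
Let $d\ge1$, and suppose that \textup{(I)} and \textup{(D$_\alpha$)} hold with $\alpha\in(0,2]$. As $N\to\infty$, the finite-dimensional distributions of $Y_N$ converge to those of the centred Gaussian process $Y$ with
\begin{equation}\label{eq:cov}
\EE\bigl[Y(t,f)\,Y(t',f')\bigr]=\int\bigl(\cH_tf-\cH_tf(0)\bigr)\bigl(\cH_{t'}f'-\cH_{t'}f'(0)\bigr)\ud\nu_{t\wedge t'}.
\end{equation}
\end{theorem}

\begin{remarks}
(i) For $\alpha=2$, \eqref{eq:cov} is the covariance found for SSRW in~\cite{jls}, without the constant mode that comes from the Poisson clock used there. So that limit is shared by all centred walks of finite variance. This includes walks for which the outer half of the shape theorem fails (see~\cite[Proposition~2.20]{blachere}).

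(ii) For general $d$, the theorem of~\cite{jls} is stated for discrete harmonic polynomials, and its authors suggest that other test functions may need a different centring. Theorem~\ref{thm:field} shows that centring at the mean always works.

(iii) For $\alpha=2$ the field $Y(t,\cdot)$ lives on the sphere $\partial B_t$. For $\alpha<2$ it lives on the whole complement of $B_t$.
\end{remarks}

Now let $d=1$. Define the two edges and the two coverage times by
\[
r_m^\pm:=\max\{r\ge0:\pm\{0,\dots,r\}\subseteq\Cl_m\},\qquad \sigma_x^\pm:=\min\{m\ge1:r^\pm_m\ge x\}.
\]
The inner radius is $r_m:=\min(r_m^+,r_m^-)$. For $\alpha\in(1,2]$, set
\[
\Sigma:=\frac{\sqrt\pi\,\Gamma(\alpha)}{\Gamma(\alpha+1/2)}\begin{pmatrix}\frac\alpha{\alpha-1}&1\\[2pt]1&\frac\alpha{\alpha-1}\end{pmatrix}-v\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]

\begin{theorem}\label{thm:edges}
Let $d=1$, and suppose that \textup{(I)} and \textup{(D$_\alpha$)} hold with $\alpha\in(1,2]$.
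\begin{enumerate}
\item[(i)] As $x\to\infty$, we have $\EE\sigma_x^\pm\sim vx$ and
\[
x^{-1/2}\bigl(\sigma_x^+-\EE\sigma_x^+,\ \sigma_x^--\EE\sigma_x^-\bigr)\Longrightarrow\cN(0,\Sigma).
\]
\item[(ii)] Suppose also that $\alpha>4/3$, or that $\PP(X=y)=O(|y|^{-1-\alpha})$. Then $\EE\sigma^\pm_{x+1}-\EE\sigma^\pm_x\to v$. Moreover, with $a_m^\pm:=\max\{x:\EE\sigma_x^\pm\le m\}\sim m/v$,
\[
m^{-1/2}\bigl(r_m^+-a_m^+,\ r_m^--a_m^-\bigr)\Longrightarrow\cN(0,v^{-3}\Sigma).
\]
\end{enumerate}
\end{theorem}

\begin{remarks}
(i) If $X$ is symmetric then $a_m^+=a_m^-$, and in part~(ii) $(r_m-a_m^+)/\sqrt m$ converges to the minimum of the two Gaussian coordinates.

(ii) For $\alpha=2$ we have $v=2$, each edge has limiting variance $1/12$, and their correlation is $-1$, just as for Friedman's urn. As $\alpha\downarrow1$ the variance diverges.
\end{remarks}

With finite variance, then, the random part of the motion of the edges is universal. The deterministic part is not, and the threshold is as follows.

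\begin{theorem}\label{thm:urn}
Let $d=1$. Suppose that \textup{(I)} holds, $\EE X=0$ and $\EE(X^2)<\infty$. Let $\cN$ be a standard normal variable. Then
\[
\frac{r_m-m/2}{\sqrt m}\Longrightarrow-\frac{|\cN|}{\sqrt{12}}\qquad\text{if and only if}\qquad\lim_{x\to\infty}x^{5/2}\,\PP(|X|>x)=0.
\]
\end{theorem}

For comparison, the bound from~\cite{blachere} is an almost sure error $o(m^{1/2+\eps})$ when $X$ has all moments; see~\cite[Remarks~1.4]{ctw}.

\subsection{Overview and discussion}

The method of~\cite{jls} sums an exactly harmonic function over the cluster to get a martingale, and controls the errors by a shape theorem. Here the cluster may have particles far outside $B_m$. Also, (D$_\alpha$) comes with no rate of convergence, so it does not locate the mean to within $\sqrt m$.

We work instead with the Doob martingale of the quantity of interest. By the abelian property, the influence of the $j$th particle can be measured by letting it move last. Its influence on $\sum_{y\in\Cl_m}f(y)$ is then given by the harmonic extension of $f$ into the final, random cluster. Its influence on a coverage time is given by the Martin kernel of the cluster with pole at the last vacant site. These formulas are exact, so a central limit theorem needs only the convergence of these two functions, with no rate. The same device compares the sources $0$ and $-1$ one particle at a time, which gives the increments of $\EE\sigma_x^+$.

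The representation (Lemma~\ref{lem:doob}) is of the type of the discrete Clark formula~\cite{dh}. A related idea appears in~\cite{bsy}, where the abelian property and the Efron--Stein inequality give a variance bound for IDLA on cylinders. Our main analytic task is to control the Martin kernel of a set whose microscopic structure outside the filled block is unknown (Proposition~\ref{prop:kernel}). The limit kernel is square integrable exactly when $\alpha>1$.

Section~\ref{sec:ingredients} collects the tools, and the three theorems are proved in \S\ref{sec:proofs}. Appendix~\ref{app:lln} establishes the first-order behaviour, and Appendix~\ref{app:grad} a gradient estimate. We leave two questions about the edges open.

\begin{problem}
Is the local tail bound in Theorem~\ref{thm:edges}(ii) needed when $1<\alpha\le4/3$?
\end{problem}

\begin{problem}
Find the limit law of $r_m$ when $d=\alpha=1$.
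\end{problem}

\section{Ingredients from random walks and the abelian property}\label{sec:ingredients}

From now on (I) and (D$_\alpha$) are in force. Making the walk lazy changes neither the law of the cluster nor the validity of any hypothesis, so we assume $\PP(X=0)\ge1/2$. Constants $c,C$ may depend on the law of $X$. Subsets of $\R^d$ are identified with their lattice points where appropriate.

\subsection{Random walk estimates}

Let $p_n(y):=\bP_0(S_n=y)$ and $p:=p_1$. Let $P$ be the transition operator and $L:=P-I$. A star denotes the reversed walk, which satisfies the same hypotheses. Let $T_y$ be the hitting time of $y$ and $\eta_A$ the exit time from $A$, both counted from time $0$. Put
\[
G_A(y,z):=\sum_{n\ge0}\bP_y(S_n=z,\,\eta_A>n),\qquad H_A(y,z):=\bP_y(S_{\eta_A}=z),
\]
and $H_Af(y):=\sum_zH_A(y,z)f(z)$. The characteristic function $\phi$ of $X$ satisfies $1-\phi(\theta)\sim\beta|\theta|^\alpha$ as $\theta\to0$. Write $\fp_s$ for the density of $\zeta_s$ and $\cL$ for the generator of $\zeta$.

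We use two classical limit theorems. The \emph{invariance principle}~\cite{skorokhod} says that if $S_0/R\to y$, then $R^{-1}S_{\lfloor R^\alpha s\rfloor}$ converges in law, as a process, to $\zeta$ started at $y$. The exit time and exit position from a ball converge jointly with the path, being almost surely continuous functionals of $\zeta$. The \emph{local limit theorem}~\cite{rvaceva} says that, for each $s>0$, $R^dp_{\lfloor sR^\alpha\rfloor}(y)-\fp_s(y/R)\to0$ uniformly in $y$. In particular $p_n\le C(1+n)^{-d/\alpha}$.

We also need the potential theory of a ball~\cite{bgr,bucur,getoor}. The Green function $g_t$ of $\zeta$ in $B_t$ with pole $0$, and the mean exit time $e_t$ from $B_t$, are given for $z\in B_t$ by
\begin{equation}\label{eq:ball}
g_t(z)=\kappa\int_{|z|}^{\rho_t}(r^2-|z|^2)^{\alpha/2-1}r^{1-d}\ud r,\qquad e_t(z)=\frac{\kappa v}\alpha(\rho_t^2-|z|^2)^{\alpha/2},
\end{equation}
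where $\kappa=2^{1-\alpha}\Gamma(d/2)/(\beta\pi^{d/2}\Gamma(\alpha/2)^2)$. For $\alpha<2$, the exit position from the ball of radius $r$, starting at $y$, has density
\begin{equation}\label{eq:poisson}
\frac{\Gamma(d/2)\sin(\pi\alpha/2)}{\pi^{1+d/2}}\Bigl(\frac{r^2-|y|^2}{|z|^2-r^2}\Bigr)^{\alpha/2}|z-y|^{-d},\qquad|z|>r.
\end{equation}
Let $\omega_s$ be the exit law from $B_s$ starting at $0$; for $\alpha=2$ it is uniform on $\partial B_s$. Integrating these formulas over $s$ gives
\begin{equation}\label{eq:U}
\nu_t=\int_0^t\omega_s\ud s,\qquad U:=\int_0^1g_s\ud s=g_1-e_1.
\end{equation}
In particular, $g_1-e_1$ is bounded away from $0$ on compact subsets of $B_1$.

\begin{lemma}\label{lem:green}
Put $\varkappa:=\min(\alpha,d)/2$.
\begin{enumerate}
\item[(i)] If $\#A=O(R^d)$, then $\bP_y(\eta_A>n)\le C\exp(-cn/R^\alpha)$ and $G_A\le CR^{\alpha-\varkappa}$.
\item[(ii)] If $o\in\La$ is fixed and $z_R/R\to z\in B_t$, then $\liminf_RR^{d-\alpha}G_{RB_t}(o,z_R)\ge g_t(z)$.
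\end{enumerate}
\end{lemma}

\begin{proof}
If $n$ is a large multiple of $R^\alpha$, then $\bP_y(S_n\in A)\le1/2$ for all $y$. Iterating gives the tail bound. The Markov property at time $\lfloor n/2\rfloor$ then gives
\begin{equation}\label{eq:killed}
\bP_y(S_n=z,\,\eta_A>n)\le C(1+n)^{-d/\alpha}\exp(-cn/R^\alpha),
\end{equation}
and summation completes (i).

For (ii), let $A=RB_t$ and $\tilde G(y):=\sum_{n\ge\delta R^\alpha}\bP_o(S_n=y,\eta_A>n)$. By~\eqref{eq:killed}, $\tilde G\le C_\delta R^{\alpha-d}$. By the invariance principle, $R^{-\alpha}\sum_y\tilde G(y)\delta_{y/R}$ converges weakly to $g^\delta(y)\ud y$, where $g^\delta$ is the integral over $[\delta,\infty)$ of the killed transition density of $\zeta$. This function is continuous on $B_t$ and increases to $g_t$ as $\delta\downarrow0$. With $n=\lfloor\gamma R^\alpha\rfloor$, time reversal gives
\[
G_A(o,z_R)\ge\sum_y\tilde G(y)\bP_y(S_n=z_R,\eta_A>n)\ge\sum_y\tilde G(y)p_n(z_R-y)-C_\delta R^{\alpha-d}\,\bP^*_{z_R}(\eta_A\le n).
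\]
By the local limit theorem, $R^{d-\alpha}$ times the last sum tends to $g^\delta*\fp_\gamma(z)$. Let $R\to\infty$, then $\gamma\downarrow0$, then $\delta\downarrow0$.
\end{proof}

Suppose now that $d=1$ and $\alpha>1$. Then $\EE X=0$. Moreover $\EE(X^2)<\infty$ if $\alpha=2$, while $\PP(\pm X>x)\sim cx^{-\alpha}$ if $\alpha<2$~\cite[\S2.6]{il}. The next estimates are close to those of Kesten~\cite{kesten} for symmetric walks.

\begin{lemma}\label{lem:hit}
Let $d=1$ and $\alpha\in(1,2]$. Let $J=(y-D,y+D)$ with $D\ge1$.
\begin{enumerate}
\item[(i)] $G_{\Z\setminus\{0\}}(k,k)\asymp|k|^{\alpha-1}$, and $G_J\le CD^{\alpha-1}$. If $D$ is large and $|y'-y|\le D/2$, then $G_J(y,y')\ge cD^{\alpha-1}$.
\item[(ii)] There is $c>0$ such that, for every $\theta\in(0,1)$ and all $D\ge D_0(\theta)$, we have $\bP_y(T_{y'}<\eta_J)\ge c\,\theta^{1-\alpha/2}$ whenever $|y'-y|\le(1-\theta)D$.
\item[(iii)] If $|y'-y|\le D/2$, then $\bP_y(\eta_J<T_{y'})\le C(|y'-y|/D)^{\alpha-1}$.
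\item[(iv)] If $\alpha=2$, then $H_{(-\infty,z)}(y,z)\ge c$ for all $y<z$, and $H_{(-z/3,z)}(0,z)\ge c$ for all large $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\cite[\S\S28--30]{spitzer}, $G_{\Z\setminus\{0\}}(k,k)=\pi^{-1}\int_{-\pi}^\pi(1-\cos k\theta)\operatorname{Re}(1-\phi(\theta))^{-1}\ud\theta$. This gives the first claim in (i), and the second follows by monotonicity in the domain. If $|y'-y|=(1-\theta')D$ with $\theta'\ge\theta$, then Lemma~\ref{lem:green}(ii) and~\eqref{eq:ball} give $G_J(y,y')\ge c\,\theta'^{\alpha/2}D^{\alpha-1}$ for $D\ge D_0(\theta)$. This completes (i). Dividing by $G_J(y',y')\le C(\theta'D)^{\alpha-1}$ gives (ii).

An excursion from $y'$ leaves $J$ with probability $1/G_J(y',y')$, and it visits $y\neq y'$ with probability $1/G_{\Z\setminus\{y\}}(y',y')$. By the Markov property at $y$, it follows that $\bP_y(\eta_J<T_{y'})\le G_{\Z\setminus\{y\}}(y',y')/G_J(y',y')$. With (i), this proves (iii).

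For $\alpha=2$ overshoots are tight~\cite[Proposition~2.2]{ctw}. Choose $k_0$ so that the overshoot of any level is at most $k_0$ with probability at least $9/10$, and apply this to the level $z-k_0-1$. From each of $z-k_0,\dots,z-1$, irreducibility provides a fixed finite sequence of steps leading to $z$. Taking the negative steps first keeps this path below $z$ until its end. This proves the first part of (iv). For the second, note also that the walk from $0$ passes the level before leaving $(-z/3,\infty)$ with probability tending to $1/4$.
\end{proof}

\subsection{A martingale representation}

For a bounded function $F$ of finite subsets of $\La$, define
\[
\cA_yF(A):=\sum_zH_A(y,z)F(A\cup\{z\}),\qquad\partial_yF:=\cA_yF-F.
\]
Thus $\cA_y$ adds a particle started at $y$. The abelian property~\cite[Theorem~4.1]{df} says that the law of the cluster does not depend on the order in which the particles are added. In other words, the operators $\cA_y$ commute.

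Let $\cG_j:=\sigma(Z_1,\dots,Z_j)$ and $h_j(y):=\PP(Z_j=y\mid\cG_{j-1})$. For a $\cG_{j-1}$-measurable function $\psi$ on $\La$, set
\[
\Delta_j(\psi):=\psi(Z_j)-\sum_yh_j(y)\psi(y).
\]
This is a martingale difference, and $\EE[\Delta_j(\psi)^2]\le\EE\sum_yh_j(y)\psi(y)^2$.

\begin{lemma}\label{lem:doob}
For $1\le j\le m$, put $\psi_j(y):=\EE[\partial_yF(\Cl_{m-1})\mid\cG_{j-1}]$. Then
\[
\EE[F(\Cl_m)\mid\cG_j]-\EE[F(\Cl_m)\mid\cG_{j-1}]=\Delta_j(\psi_j).
\]
\end{lemma}

\begin{proof}
A particle started at a vacant site settles there. So, on $\{Z_j=y\}$,
\[
\EE[F(\Cl_m)\mid\cG_j]=\cA_0^{m-j}F(\Cl_{j-1}\cup\{y\})=\cA_y\cA_0^{m-j}F(\Cl_{j-1})=\cA_0^{m-j}\cA_yF(\Cl_{j-1}).
\]
The last expression equals $\psi_j(y)+\EE[F(\Cl_{m-1})\mid\cG_{j-1}]$. Now subtract the conditional mean given $\cG_{j-1}$.
\end{proof}

Only sets of at most $m$ sites are involved, so we may take $F(A)=\sum_{y\in A}f(y)$ with $f$ bounded. Then $\partial_yF(A)=H_Af(y)$, and the Azuma--Hoeffding inequality gives
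\begin{equation}\label{eq:azuma}
\PP\bigl(|F(\Cl_m)-\EE F(\Cl_m)|\ge s\bigr)\le2\exp\bigl(-s^2/(8m\|f\|_\infty^2)\bigr).
\end{equation}
This remains true if the $j$th walker starts at an arbitrary deterministic site $o_j$: in the proof, replace $\cA_0^{m-j}$ by $\cA_{o_{j+1}}\cdots\cA_{o_m}$.

\subsection{First-order behaviour}

The following is proved in Appendix~\ref{app:lln}.

\begin{proposition}\label{prop:lln}
Let the walkers start at deterministic sites $o_j$ in a fixed finite set. For all $\eps,k>0$ and bounded continuous $f$, uniformly in the choice of the $o_j$,
\begin{align}
\PP\bigl((1-\eps)B_m\not\subseteq\Cl_m\bigr)&=O(m^{-k}),\label{eq:inner}\\
\PP\Bigl(\Bigl|\frac1m\sum_{y\in\Cl_m}f(y/m^{1/d})-\nu_1(f)\Bigr|>\eps\Bigr)&=O(m^{-k}).\label{eq:profile}
\end{align}
\end{proposition}

For $d=1$ it follows that $r_m^\pm/m\to1/v$, a.s. We use the proposition mainly through the next lemma, in which the walkers again start at $0$.

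\begin{lemma}\label{lem:harm}
Almost surely, for every bounded uniformly continuous $f$, we have $\sup_y|H_{\Cl_m}f_R(y)-\cH_tf(y/R)|\to0$ as $R\to\infty$ with $m/R^d\to t>0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:lln} and the Borel--Cantelli lemma, we may fix a realization such that $R^{-d}\sum_{y\in\Cl_m}\delta_{y/R}\to\nu_t$ weakly, and $A_R:=(1-\delta_R)RB_t\subseteq\Cl_m$ for some $\delta_R\to0$. The invariance principle gives the claim with $A_R$ in place of $\Cl_m$. The walk moves by $o(R)$ in $o(R^\alpha)$ steps. So it suffices to show that $\eta_{\Cl_m}/R^\alpha\to0$ in $\bP_y$-probability, uniformly over $y\notin A_R$.

Fix $\delta\in(0,1)$. Outside $(1+\delta)B_t$ the density of $\nu_t$ is at most $1-2c_\delta$, for some $c_\delta>0$. By the local limit theorem, if $\gamma$ is small and $R$ is large,
\[
\bP_y(S_{\lfloor\gamma R^\alpha\rfloor}\in\Cl_m)=\nu_t*\fp_\gamma(y/R)+o(1)\le1-c_\delta\quad\text{for all }y\notin(1+2\delta)RB_t.
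\]
Hence, for $y\notin(1+3\delta)RB_t$,
\[
\bP_y(\eta_{\Cl_m}>k\gamma R^\alpha)\le(1-c_\delta)^k+\bP_0\Bigl(\max_{n\le k\gamma R^\alpha}|S_n|\ge\delta\rho_tR\Bigr).
\]
Taking $k$ large and then $\gamma$ small deals with these $y$. From any $y\notin A_R$, the mean time to leave $(1+3\delta)RB_t$ is at most $(C\delta^{\alpha/2}+o(1))R^\alpha$, by~\eqref{eq:ball}, the invariance principle and Lemma~\ref{lem:green}(i). Let $\delta\downarrow0$.
\end{proof}

\section{Proofs of the limit theorems}\label{sec:proofs}

\subsection{The occupation field}

Put $M_N(t,f):=N^{-1/2}\sum_{j\le Nt}\Delta_j(f_R)$, where $R=N^{1/d}$ and $f$ is bounded and uniformly continuous.

\begin{lemma}\label{lem:clt}
The finite-dimensional distributions of $M_N$ converge to those of the centred Gaussian process $\Xi$ with
\[
\EE[\Xi(t,f)\,\Xi(t',f')]=\int_0^{t\wedge t'}\bigl(\omega_s(ff')-\omega_s(f)\omega_s(f')\bigr)\ud s.
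\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:harm}, almost surely $\sum_yh_j(y)f_R(y)\to\omega_s(f)$ whenever $j/N\to s>0$. The same holds for $f'$ and $ff'$. So the predictable covariations converge to the stated limits, by bounded convergence. The increments are $O(N^{-1/2})$, and the martingale central limit theorem~\cite[Corollary~3.1]{hh} applies to every linear combination.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Let $m=\lfloor Nt\rfloor$. By Lemma~\ref{lem:doob}, $Y_N(t,f)=N^{-1/2}\sum_{j\le m}\Delta_j(\psi_j)$, where $\psi_j=\EE[H_{\Cl_{m-1}}f_R\mid\cG_{j-1}]$. Orthogonality and Jensen's inequality give
\[
\EE\bigl[(Y_N(t,f)-M_N(t,\cH_tf))^2\bigr]\le t\,\EE\sup_y\bigl|H_{\Cl_{m-1}}f_R(y)-\cH_tf(y/R)\bigr|^2,
\]
which tends to $0$ by Lemma~\ref{lem:harm}. The function $\cH_tf$ is bounded and uniformly continuous, so Lemma~\ref{lem:clt} gives convergence to $Y(t,f)=\Xi(t,\cH_tf)$. Finally, $\omega_s(\cH_tf)=\cH_tf(0)$ for $s\le t$, by the strong Markov property. Together with~\eqref{eq:U}, this yields~\eqref{eq:cov}.
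\end{proof}

\subsection{The last vacant site}\label{sec:kernel}

For the rest of \S\ref{sec:proofs}, $d=1$ and $\alpha\in(1,2]$. Let $V:=\{0,\dots,x\}$, and let $\sigma$ be the first $m$ with $V\subseteq\Cl_m$. Given $\eps_x>0$, call $A\subset\Z$ \emph{good} if
\begin{itemize}
\item $\#A\le2vx$, and $V\setminus A$ consists of a single site $z$; and
\item the Hausdorff distance between $x^{-1}(\Z\setminus A)$ and $\R\setminus(-1,1)$ is at most $\eps_x$.
\end{itemize}
In that case $(1-\eps_x)x\le z\le x$. Let $\Theta\le\sigma$ be the number of $n$ such that $\#(V\setminus\Cl_n)=1$ and $\Cl_n$ is not good.

\begin{lemma}\label{lem:good}
One can choose $\eps_x\to0$ so that the following hold, uniformly over starting sites $o_j\in\{0,-1\}$. We have $\PP(\Theta>0)=O(x^{-20})$ and $\EE|\sigma-vx|=o(x)$. For every $k$, we have $\PP(\sigma>n)\le C_kn^{-k}$ for all $n\ge2vx$.
\end{lemma}

\begin{proof}
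The tail bound follows from~\eqref{eq:inner}. Fix a small $\delta>0$, and let $n_\pm:=\lfloor(1\pm\delta)vx\rfloor$. Recall that $\nu_t$ is a finite measure with density less than $1$ outside $\overline{B_t}$. So Proposition~\ref{prop:lln}, with finitely many test functions, shows that the following hold outside an event of probability $O(x^{-k})$. First, $\Cl_{n_-}$ contains $[-(1-2\delta)x,(1-2\delta)x]$ and misses at least two sites of $V$. Second, $\Cl_{n_+}$ contains $V$, and misses a site in every interval of length $\delta x$ outside $[-(1+\delta)x,(1+\delta)x]$. Then $n_-<\sigma\le n_+$, and $\Theta=0$ for the choice $\eps_x=3\delta$. Now let $\delta\downarrow0$ slowly with $x$.
\end{proof}

Fix such a sequence $\eps_x$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:bad}
\EE[\sigma^3;\Theta>0]=O(x^{-7}).
\end{equation}
For good $A$, define the Martin kernel $K_A(y):=H_A(y,z)/H_A(0,z)$. Its limit will be $k_+$, where
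\[
k_\pm(y):=(1\pm y)^{\alpha/2}(1\mp y)^{\alpha/2-1}\one\{|y|<1\}.
\]

\begin{proposition}\label{prop:kernel}
Fix $b\in(1-\alpha/2,1/2)$. For large $x$, $H_A(0,z)>0$ for every good $A$. As $x\to\infty$, the following hold uniformly over good $A$.
\begin{enumerate}
\item[(i)] $K_A\le CW$, where $W(y):=\max\{1,(x/(1+|y-z|))^b\}$.
\item[(ii)] For each $\delta>0$, $\sup_{|y-x|\ge\delta x}|K_A(y)-k_+(y/x)|\to0$.
\item[(iii)] Under the extra hypothesis of Theorem~\ref{thm:edges}(ii), $x\,(1-K_A(-1))\to1$.
\end{enumerate}
\end{proposition}

Part (iii) is proved in Appendix~\ref{app:grad}.

\begin{proof}[Proof of (i) and (ii)]
Write $K=K_A$. It is non-negative and supported on $A\cup\{z\}$. It satisfies $LK=0$ on $A$ and $LK\ge0$ off $z$. In particular,
\begin{equation}\label{eq:harnack}
K(y)\ge\bP_y(T_{y'}<\eta_J)\,K(y')\qquad\text{whenever }J\subseteq A.
\end{equation}

\emph{Step 1: an averaged bound.} If $\alpha=2$, then $H_A(0,z)\ge c$ by Lemma~\ref{lem:hit}(iv). So $K\le C$, and (i) holds.

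Let $\alpha<2$. Choose $\theta$ so small that the lower bound in Lemma~\ref{lem:hit}(ii) is at least $\theta^b$. By~\eqref{eq:harnack} with $J=(z-2D,z)$, we have $K(z-D')\le\theta^{-b}K(z-D)$ for integers $D_0\le D\le z/2$ and $\theta D\le D'\le D$. Also $K(z-\lfloor z/2\rfloor)\le CK(0)$, by~\eqref{eq:harnack} with $J=(-3x/4,3x/4)$. Iteration gives
\[
K(z-D)\le C(x/D)^bK(0),\qquad D_0\le D\le z/2.
\]
Next let $D_0\le D\le z/4$, enlarging $D_0$ if necessary. Take $J=(z-3D,z-D)$, with centre $y=z-2D$. For $|y'-z|\le D$, Lemma~\ref{lem:hit}(i) and the tail asymptotics of $X$ give
\[
H_J(y,y')=\sum_{s\in J}G_J(y,s)p(y'-s)\ge cD^{\alpha-1}\PP\bigl(|X-(y'-y)|\le D/2\bigr)\ge c/D.
\]
Since $K(y)=H_JK(y)$, we obtain
\begin{equation}\label{eq:avg}
\sum_{|y'-z|\le D}K(y')\le CD(x/D)^bK(0),\qquad D_0\le D\le z/4.
\end{equation}
This derivation applies equally to the unnormalized function $H_A(\cdot,z)$, which equals $1$ at $z$. Hence $H_A(0,z)>0$.

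\emph{Step 2: an oscillation bound.} Let $\alpha\in(1,2]$, and put $\mu:=\max_yK(y)/W(y)<\infty$. For $|y-z|\ge2$, take $D:=\frac12\min(|y-z|,x/10)$ and $J:=(y-D,y+D)$. A site $s$ with $|s-z|<D/2$ is further than $D/2$ from $J$. So
\[
H_J(y,s)\le CD^{\alpha-1}\PP(|X|>D/2)\le C/D.
\]
At all other sites $W\le C(x/D)^b$. As $2b<1$, it follows that
\begin{equation}\label{eq:L2}
\bE_y[W(S_{\eta_J})^2]\le C(x/D)^{2b}\le CW(y)^2.
\end{equation}
Since $z\notin J$, the process $K(S_n)$ stopped at $\eta_J\wedge T_{y'}$ is a bounded submartingale. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:hit}(iii), for $\delta\le1/2$,
\begin{equation}\label{eq:osc}
K(y)\le K(y')+C\delta^{(\alpha-1)/2}\mu W(y)\qquad\text{if }|y'-y|\le\delta D.
\end{equation}

\emph{Step 3: proof of (i) for $\alpha<2$.} Fix $\delta$ so that $C\delta^{(\alpha-1)/2}\le1/2$ in~\eqref{eq:osc}, and let $y$ attain $\mu$. If $|y-z|\le2D_0$, then~\eqref{eq:avg} gives $\mu\le C$. Otherwise it suffices to find $y'$ within $\delta D$ of $y$ with $K(y')\le C_\delta W(y)$, for then $\mu\le C_\delta+\mu/2$. There are three cases.

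If $|y-z|\le x/10$, such a $y'$ exists by~\eqref{eq:avg} with radius $\lceil3D\rceil$. If $|y-z|>x/10$ and $|y|\ge x$, take a vacant site within $\eps_xx$ of $y$; there $K=0$. If $|y-z|>x/10$ and $|y|<x$, we can take $|y'|\le(1-\delta/100)x$. Then $K(y')\le C_\delta$, by Lemma~\ref{lem:hit}(ii) and~\eqref{eq:harnack} applied at the origin.

\emph{Step 4: proof of (ii).} Take any sequence of good sets with $x\to\infty$. By (i) and~\eqref{eq:osc}, the functions $y\mapsto K(\lfloor xy\rfloor)$ are bounded and asymptotically equicontinuous on $\{|y-1|\ge\delta\}$. They tend to $0$ uniformly on the part of this set where $|y|\ge1$, because vacant sites are nearby. Let $k$ be a subsequential limit. It is continuous on $\R\setminus\{1\}$, it vanishes on $(-\infty,-1]\cup(1,\infty)$, and $k(0)=1$. We must show that $k=k_+$.

For $r<1$ and large $x$ we have $K=H_{(-rx,rx)}K$. The value of $K$ at the exit point is bounded in $L^2$, by the argument for~\eqref{eq:L2}. The invariance principle therefore shows that
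\begin{equation}\label{eq:mvp}
k(y)=\cH_{vr}k(y),\qquad|y|<r<1.
\end{equation}
If $\alpha=2$, this says that $k$ is affine on $(-1,1)$, so $k(y)=1+y$ there. If $\alpha<2$, insert~\eqref{eq:poisson} and let $r\uparrow1$. The contribution of $(-1,-r)$ tends to $0$, as $k(-1)=0$. On $(r,1)$, the ratio of the exit densities from $y$ and from $0$ tends uniformly to $(1-y^2)^{\alpha/2}/(1-y)=k_+(y)$. Hence $k(y)=k_+(y)k(0)$, as required.
\end{proof}

\subsection{Coverage times and edges}

Let $F(A):=\one\{V\subseteq A\}$. Then $\partial_yF(A)=H_A(y,z)$ if $V\setminus A=\{z\}$, and $\partial_yF(A)=0$ if $\#(V\setminus A)\ne1$. So
\begin{equation}\label{eq:ratio}
\partial_yF(A)=K_A(y)\,\partial_0F(A)\qquad\text{for good }A.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:edges}(i)]
Lemma~\ref{lem:good} gives $\EE\sigma\sim vx$, where now $\sigma=\sigma_x^+$. Since $\sigma=\sum_{m\ge0}(1-F(\Cl_m))$, summing Lemma~\ref{lem:doob} over $m$ gives
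\[
\sigma-\EE\sigma=-\sum_{j\ge1}\Delta_j(\psi_j),\qquad\psi_j(y):=\EE\Bigl[\sum_{n\ge j-1}\partial_yF(\Cl_n)\Bigm|\cG_{j-1}\Bigr].
\]
Let $\hat K:=K_{\Cl_{\sigma-1}}$ if $\Cl_{\sigma-1}$ is good, and $\hat K:=0$ otherwise. We have $\partial_0F(\Cl_n)=\PP(\sigma=n+1\mid\cG_n)$. Using~\eqref{eq:ratio} for the terms in which $\Cl_n$ is good, we get
\[
\psi_j(y)=\EE\bigl[(\hat K(y)+\Theta_{j,y})\one\{j\le\sigma\}\bigm|\cG_{j-1}\bigr],
\]
where $\Theta_{j,y}\in[0,\Theta]$ is the sum of the remaining terms.

Let $f$ be continuous with compact support in $(-1,1)$, and put $\Lambda(y):=\sum_{j\le\sigma}h_j(y)$. Since $h_j$ is $\cG_{j-1}$-measurable, orthogonality and Jensen's inequality give
\begin{align}
\EE\Bigl[\Bigl(\sigma-\EE\sigma+\sum_{j\le vx}\Delta_j(f_x)\Bigr)^2\Bigr]&\le3\,\EE\sum_y\Lambda(y)\bigl(\hat K(y)-f_x(y)\bigr)^2\notag\\
&\quad+3\,\EE[\sigma\Theta^2]+3\|f\|_\infty^2\bigl(\EE|\sigma-vx|+1\bigr).\label{eq:approx}
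\end{align}
The second line is $o(x)$, by Lemma~\ref{lem:good} and~\eqref{eq:bad}. So is the sum over $|y|>2x$, by Proposition~\ref{prop:kernel}(ii) and the identity $\sum_y\Lambda(y)=\sigma$.

Each site is filled only once, so $\EE[\sum_{i\ge j}h_i(y)\mid\cG_{j-1}]\le1$ for all $j$. Expanding the power and conditioning successively gives $\EE[\Lambda(y)^n]\le n!$ for every $n$. Fix $q\in(2,1/b)$. By Proposition~\ref{prop:kernel}(i) and (ii),
\[
x^{-1}\,\EE\sum_{|y|\le2x}|\hat K(y)-f_x(y)|^q\to\|k_+-f\|_{L^q}^q.
\]
Applying H\"older's inequality to the sum over $|y|\le2x$ in~\eqref{eq:approx}, we conclude that
\begin{equation}\label{eq:linear}
\limsup_{x\to\infty}\EE\Bigl[\Bigl(\frac{\sigma_x^+-\EE\sigma_x^+}{\sqrt x}+M_x(v,f)\Bigr)^2\Bigr]\le C\|k_+-f\|_{L^q}^2.
\end{equation}
By reflection, the same holds for $\sigma_x^-$ and $k_-$. The right side can be made arbitrarily small. Also $\EE[\Xi(v,f)^2]\le\|f\|_{L^2}^2$ by~\eqref{eq:U}, so $\Xi(v,\cdot)$ extends continuously to $L^2$. Lemma~\ref{lem:clt} now gives joint convergence to $-(\Xi(v,k_+),\Xi(v,k_-))$.

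By~\eqref{eq:mvp}, $\omega_s(k_\pm)=1$ for $s<v$. So the limiting variances are $\int k_\pm^2-v$, and the covariance is $\int k_+k_--v$. These are the entries of $\Sigma$, by the beta integrals
\[
\int k_+k_-=\int_{-1}^1(1-y^2)^{\alpha-1}\ud y=\frac{\sqrt\pi\,\Gamma(\alpha)}{\Gamma(\alpha+1/2)},\qquad\int k_\pm^2=\frac\alpha{\alpha-1}\int k_+k_-.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}(ii)]
We have $\PP(\sigma_x^+\le m)=\cA_0^mF(\emptyset)$. By translation, $\PP(\sigma_{x+1}^+\le m)=\cA_{-1}^mF(\emptyset)$. Let $\EE^{(l)}$ refer to the process in which the first $l$ walkers start at $-1$ and the rest at $0$. Telescoping $\cA_0^m-\cA_{-1}^m$ and summing over $m$, we get
\begin{equation}\label{eq:swap}
\EE\sigma_{x+1}^+-\EE\sigma_x^+=\sum_{l\ge0}\sum_{n\ge l}\EE^{(l)}\bigl[\partial_0F(\Cl_n)-\partial_{-1}F(\Cl_n)\bigr].
\end{equation}
The series converges absolutely, by the tail bound in Lemma~\ref{lem:good}. For $n\ge l$, we have $\EE^{(l)}\partial_0F(\Cl_n)=\PP^{(l)}(\sigma=n+1)$. Hence
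\begin{equation}\label{eq:mass}
\sum_{l\ge0}\sum_{n\ge l}\EE^{(l)}\partial_0F(\Cl_n)=\sum_{l\ge0}\PP^{(l)}(\sigma>l)=\EE\sigma_{x+1}^+\sim vx.
\end{equation}
In both double sums, the sets that are not good contribute at most $\sum_l\EE^{(l)}[\Theta;\sigma>l]$. This tends to $0$, by~\eqref{eq:bad} for $l\le2vx$ and by the tail bound for larger $l$. On good sets, $\partial_0F-\partial_{-1}F=(1+o(1))\,x^{-1}\partial_0F$ uniformly, by~\eqref{eq:ratio} and Proposition~\ref{prop:kernel}(iii). Comparing~\eqref{eq:swap} with~\eqref{eq:mass} gives $\EE\sigma_{x+1}^+-\EE\sigma_x^+\to v$. The same holds for $\sigma_x^-$.

Fix $s_\pm\in\R$, and let $x_\pm:=a_m^\pm+\lceil s_\pm\sqrt m\rceil$. Then $x_\pm\sim m/v$ and $\EE\sigma^\pm_{x_\pm}=m+vs_\pm\sqrt m+o(\sqrt m)$. So
\[
\{r_m^\pm\ge x_\pm\}=\{\sigma_{x_\pm}^\pm\le m\}=\Bigl\{\frac{\sigma^\pm_{x_\pm}-\EE\sigma^\pm_{x_\pm}}{\sqrt{x_\pm}}\le-v^{3/2}s_\pm+o(1)\Bigr\}.
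\]
For $f$ as in~\eqref{eq:linear}, $M_{x_+}(v,f)-M_{x_-}(v,f)\to0$ in $L^2$. Hence the joint convergence in part~(i) holds also for the pair $(\sigma^+_{x_+},\sigma^-_{x_-})$, and the result follows.
\end{proof}

\subsection{Finite variance: the exponent 5/2}

Here $\alpha=2$. Let $I_m:=m-1-r_m^+-r_m^-$ be the number of particles outside the central block. Then
\begin{equation}\label{eq:rm}
r_m=\tfrac12(m-1-I_m)-\tfrac12|r_m^+-r_m^-|.
\end{equation}

\begin{lemma}\label{lem:islands}
Suppose that $\PP(|X|>x)=o(x^{-5/2})$. Then
\[
\varpi(D):=\sup_{y\le0}\bP_y\bigl(\eta_{(-\infty,D]}<T_0\bigr)=o(D^{-1/2}),
\]
and $I_m/\sqrt m\to0$ in probability.
\end{lemma}

\begin{proof}
Write $G:=G_{\Z\setminus\{0\}}$, and let $Q$ be the first position of the walk in $[0,\infty)$. By Lemma~\ref{lem:hit}(i), uniformly in $y\le0$,
\[
\bP_y(Q>k)\le\sum_{i\ge1}G(-i,-i)\,\PP(X>k+i)\le C\sum_{i\ge1}i\,\PP(X>k+i)=o(k^{-1/2}).
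\]
For integers $k,D\ge1$, time reversal gives $G(k,D)\le G(k,k)$. So $\bP_k(T_D<T_0)=G(k,D)/G(D,D)\le Ck/D$. From any site above $D$, the walk hits $D$ before $0$ with probability at least $c$, by Lemma~\ref{lem:hit}(iv) for $-X$. Therefore
\[
\varpi(D)\le CD^{-1}\sup_{y\le0}\bE_y[Q\wedge D]=o(D^{-1/2}).
\]

The site $r_j^++1$ is vacant at time $j$, so $\PP(Z_{j+1}>r_j^++1+D\mid\cG_j)\le\varpi(D)$. If $r_j^+$ is large and $r_j^-\ge r_j^+/2$, the next walker fills this site with probability at least $c$, by Lemma~\ref{lem:hit}(iv). The same statements hold on the left. It follows that, for some $c'>0$, with probability tending to $1$,
\[
r_m^\pm-r_j^\pm\ge c'(m-j)\qquad\text{for all }1\le j\le m-m^{1/4}.
\]
Indeed, for $j\le m/2$ this follows from $r_j^\pm/j\to1/2$, and for larger $j$ we use also binomial concentration. On this event, for such $j$, the site $Z_{j+1}$ can lie outside $[-r_m^-,r_m^+]$ only if it is further than $c'(m-j)$ from $[-r_j^-,r_j^+]$. The expected number of $j$ with the latter property is $\sum_{i\le m}o(i^{-1/2})=o(\sqrt m)$.
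\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:urn}]
Suppose first that the tail condition holds. Take a smooth, compactly supported $f$ with $f(y)=y$ on $[-3,3]$. The mean of $\sum_{y\in\Cl_m}f_m(y)$ is the expected sum of $Lf_m$ over the positions from which the first $m$ walkers step before settling. By Lemma~\ref{lem:green}(i), each walker takes $O(m^2)$ steps on average, wherever it starts.

For $|y|\le2m$ we have $|Lf_m(y)|\le Cm^{-1}\EE[|X|;|X|>m]=o(m^{-5/2})$. So these positions contribute $o(\sqrt m)$. Elsewhere $|Lf_m|\le Cm^{-2}$. There is a vacant site within distance $m$ on each side of $0$, so a walker leaves $[-2m,2m]$ before settling with probability $o(m^{-1/2})$, by Lemma~\ref{lem:islands}. Hence the other positions also contribute $o(\sqrt m)$.

Theorem~\ref{thm:field} now shows that $m^{-1/2}\sum_{y\in\Cl_m}f_m(y)$ is asymptotically normal, with mean $0$ and variance $\int_{-1/2}^{1/2}y^2\ud y=1/12$. On the other hand,
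\[
\sum_{y\in\Cl_m}f_m(y)=\frac{r_m^+-r_m^-}2\cdot\frac{m-I_m}m+O(I_m).
\]
The limit law follows from Lemma~\ref{lem:islands} and~\eqref{eq:rm}.

Conversely, suppose that the limit law holds. For $\alpha=2$, the two coordinates of the limit in Theorem~\ref{thm:edges}(ii) sum to $0$. So $I_m/\sqrt m$ differs from a deterministic sequence by a term that tends to $0$ in probability. By~\eqref{eq:rm}, $r_m-m/2\le-I_m/2\le0$, and the limit law charges every neighbourhood of $0$. Hence that sequence tends to $0$, and $I_m/\sqrt m\to0$ in probability.

By Lemma~\ref{lem:green}(i) and the invariance principle, there is $C_1$ such that a walk leaves any set of at most $m$ sites within distance $C_1m$ of its starting point, with probability at least $1/2$. Let $J=(-m/5,m/5)$ and $\lambda_m:=\PP(|X|>(C_1+2)m)$. A walk from $0$ leaves $J$ by a jump larger than $(C_1+2)m$ with probability $\lambda_m\bE_0\eta_J\ge cm^2\lambda_m$.

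With probability tending to $1$ we have $J\subseteq\Cl_{\lfloor m/2\rfloor}$. On that event, each of the remaining walkers up to the $m$th settles outside $[-m,m]$ with conditional probability at least $cm^2\lambda_m/2$. Thus $I_m$ conditionally dominates a binomial variable with mean of order $m^3\lambda_m$. This forces $m^3\lambda_m=o(\sqrt m)$, which is the tail condition.
\end{proof}

\appendix

\section{First-order behaviour}\label{app:lln}

We prove Proposition~\ref{prop:lln}. The inner bound rests on the Green function comparison of~\cite{lbg}, in martingale form, and the use of the odometer follows~\cite{lp}. Put $R:=m^{1/d}$. The starting sites $o_j$ may depend on $m$, which gives the stated uniformity.

List in order the steps made by the first $m$ walkers before they settle. Let $u(y)$ be the number of steps made from $y$, so that $u=0$ off $\Cl_m$. By Lemma~\ref{lem:green}(i), $T:=\sum_yu(y)=\sum_{j\le m}\tau_j$ has mean $O(R^{d+\alpha})$. For bounded $f$, let $\xi(f)$ be the sum of $f(y')-Pf(y)$ over all steps $y\to y'$. Then, pathwise and for all bounded $f$,
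\begin{equation}\label{eq:dynkin}
\sum_{y\in\Cl_m}f(y)=\sum_{j\le m}f(o_j)+\sum_yu(y)Lf(y)+\xi(f).
\end{equation}

\begin{lemma}\label{lem:noise}
Let $f\ge0$ be deterministic and square summable, with $Lf\ge0$ off a site $z$. For $k\ge2$,
\[
\EE\bigl[|\xi(f)|^k;\,z\notin\Cl_m\bigr]\le C_k\|f\|_2^{k-2}\min\bigl\{\|f\|_2^2,\ \EE[\xi(f)^2]\bigr\}.
\]
\end{lemma}

\begin{proof}
Put $a:=\|f\|_2$. Let $M$ be the martingale of partial sums of $\xi(f)$, stopped when a walker settles at $z$. Then $M_\infty=\xi(f)$ on $\{z\notin\Cl_m\}$, and $\EE M_\infty^2\le\EE[\xi(f)^2]$.

Every step counted in $M$ is made from a site $y\ne z$, where $Pf\ge f\ge0$. So its conditional variance is at most $L(f^2)(y)$. After any stopping time, the expected sum of $L(f^2)$ over the remaining steps of $M$ is at most the expected sum of $f^2$ over the sites at which those walkers settle. These sites are distinct, so this is at most $a^2$. In particular $\EE M_\infty^2\le a^2$.

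By Doob's inequality, after any stopping time $M$ moves by more than $2a$ with conditional probability at most $1/4$. Its increments are at most $a$ in size. Hence, for $i\ge0$,
\[
\PP\bigl(\sup|M|>(1+3i)a\bigr)\le4^{-i}\,\PP\bigl(\sup|M|>a\bigr)\le4^{-i}a^{-2}\,\EE M_\infty^2.
\]
On $\{\sup|M|\le a\}$ we have $|M_\infty|^k\le a^{k-2}M_\infty^2$. Summing over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lln}]
\emph{Step 1: the inner bound.} For $z\in(1-\eps)B_m$, let $f:=G_{B_m}(\cdot,z)$. Then $Lf\ge0$ off $z$. Uniformly in $z$,
\[
\sum_yf(y)=\bE^*_z\eta_{B_m}=R^\alpha\bigl(e_1(z/R)+o(1)\bigr).
\]
So $\|f\|_2^2\le CR^{2\alpha-\varkappa}$, by Lemma~\ref{lem:green}(i). By Lemma~\ref{lem:green}(ii) and~\eqref{eq:U}, $\sum_jf(o_j)-\sum_yf(y)\ge c_\eps R^\alpha$ for large $m$. If $z\notin\Cl_m$, then $u(z)=0$, and~\eqref{eq:dynkin} forces $\xi(f)\le-c_\eps R^\alpha$. By Lemma~\ref{lem:noise}, $\PP(z\notin\Cl_m)=O(R^{-k\varkappa/2})$ for every $k$. A union bound gives~\eqref{eq:inner}.

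\emph{Step 2: the total number of steps.} We show that, for every $\gamma>0$, with probability tending to $1$,
\begin{equation}\label{eq:T}
T\le R^{d+\alpha}\Bigl(\int U+2\gamma\Bigr).
\end{equation}
Let $E(y):=\bE_y\eta_A$, evaluated at $A=\Cl_m$. Then $E\le CR^\alpha$ and $LE=-1$ on $\Cl_m$. Off $\Cl_m$ we have $E=0$ and $LE\ge0$. Since $\sum_yLE(y)=0$, the sum of $LE$ off $\Cl_m$ is $m$. By~\eqref{eq:dynkin},
\begin{equation}\label{eq:Tid}
T=\sum_{j\le m}E(o_j)-\sum_yE(y)+\xi(E).
\end{equation}

Let $w:=U*\fp_\gamma$. Dynkin's formula and~\eqref{eq:U} give $\cL w=\nu_1*\fp_\gamma-\fp_\gamma\le1-\fp_\gamma$. The Fourier transform of $w$ decays rapidly, so $R^\alpha L^*w_R-(\cL w)_R\to0$ uniformly. With $n:=\lfloor\gamma R^\alpha\rfloor$, the local limit theorem then gives, uniformly in $y$,
\[
\sum_{j\le m}p_n(y-o_j)\le1-R^\alpha L^*w_R(y)+o(1).
\]
We have $E\le n+P^nE$ and $-LE\le\one_{\Cl_m}$. Therefore
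\[
\sum_{j\le m}E(o_j)-\sum_yE(y)\le mn+R^\alpha\sum_{y\in\Cl_m}w_R(y)+o(R^{d+\alpha})\le R^{d+\alpha}\Bigl(\gamma+\int U+o(1)\Bigr).
\]
The last step holds because $w$ is non-negative, continuous and vanishes at infinity, and $\#\Cl_m=R^d$.

It remains to bound $\xi(E)$, in which the function $E$ is random. Let $\lambda:=R^{-\alpha}$, and let $G^\lambda(y,z):=\sum_{n\ge0}(1+\lambda)^{-n-1}p_n(z-y)$ be the kernel of $(\lambda-L)^{-1}$. Put $\Psi(z):=\xi(G^\lambda(\cdot,z))$. By linearity, $\xi(E)=\sum_z\Psi(z)\,(\lambda-L)E(z)$. So
\begin{equation}\label{eq:xiE}
|\xi(E)|\le C\sum_{z\in\Cl_m}|\Psi(z)|+m\sup_{z\notin\Cl_m}|\Psi(z)|.
\end{equation}
The function $f=G^\lambda(\cdot,0)$ has sum $R^\alpha$, is at most $CR^{\alpha-\varkappa}$, and satisfies $Pf=(1+\lambda)f-\one_{\{0\}}$. By translation invariance, the conditional variances that one step contributes to the $\Psi(z)$ sum over $z$ to $\|f\|_2^2-\|Pf\|_2^2\le4f(0)$. Using the bound on $\EE T$, and then Lemma~\ref{lem:noise}, we get
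\[
\EE\sum_z\Psi(z)^2\le CR^{d+2\alpha-\varkappa},\qquad\EE\sum_{z\notin\Cl_m}|\Psi(z)|^k\le C_kR^{d+k(\alpha-\varkappa/2)}.
\]
Take $k>2d/\varkappa$. Then both terms in~\eqref{eq:xiE} are $o(R^{d+\alpha})$ in probability, the first by the Cauchy--Schwarz inequality. With~\eqref{eq:Tid}, this proves~\eqref{eq:T}.

\emph{Step 3: the profile.} Let $\theta_j$ be the exit time of the unstopped walk $S^{(j)}$ from $(1-\eps)B_j$. By Step~1, with probability tending to $1$, $\tau_j\ge\theta_j$ for all $j\in[\sqrt m,m]$. The $\theta_j$ are independent, with second moments $O(R^{2\alpha})$. So, in probability,
\[
R^{-d-\alpha}\sum_{\sqrt m\le j\le m}\theta_j\to(1-\eps)^\alpha\int_0^1e_s(0)\ud s=(1-\eps)^\alpha\int U.
\]
Compare this with~\eqref{eq:T}. With probability tending to $1$, all but $C\sqrt\eps\,m$ of the walkers satisfy $0\le\tau_j-\theta_j\le\sqrt\eps R^\alpha$.

For fixed $\delta>0$, the probability that a walk moves by more than $\delta R$ within $\sqrt\eps R^\alpha$ steps after $\theta_j$ tends to $0$, as $R\to\infty$ and then $\eps\downarrow0$. By independence and~\eqref{eq:U}, the empirical law of the points $S^{(j)}_{\theta_j}/((1-\eps)R)$, $j\le m$, converges in probability to $\nu_1$. Letting $\eps\downarrow0$ and then $\delta\downarrow0$, we see that the empirical law of the points $Z_j/R$ does too. So the mean of $m^{-1}\sum_{y\in\Cl_m}f_R(y)$ tends to $\nu_1(f)$, and~\eqref{eq:azuma} gives~\eqref{eq:profile}.
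\end{proof}

\section{The gradient of the Martin kernel}\label{app:grad}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}(iii)]
Write $\nabla f(y):=f(y)-f(y+1)$ and $\ell:=(1+n)^{1/\alpha}$. On $[-\pi,\pi]$ we have $|\phi(\theta)|\le\exp(-c|\theta|^\alpha)$ and $|\phi'(\theta)|\le C|\theta|^{\alpha-1}$. So, for $i=1,2$, Fourier inversion and Parseval's identity give
\[
\|\nabla^ip_n\|_\infty\le C\ell^{-i-1},\qquad\sum_y(1+y^2/\ell^2)|\nabla^ip_n(y)|^2\le C\ell^{-2i-1}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:grad}
\|\nabla^ip_n\|_1\le C\ell^{-i},\qquad\sum_{|y|\ge x/8}|\nabla^ip_n(y)|\le C\ell^{-i}(\ell/x)^{1/2}.
\end{equation}

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1/4,1/4]$ and to $0$ outside $[-1/2,1/2]$. Put $K=K_A$, $\Phi:=\chi_xK$ and $n_0:=\lfloor\delta x^\alpha\rfloor$, where $\delta\in(0,1)$. Then
\begin{equation}\label{eq:duhamel}
K(0)-K(-1)=\sum_y\nabla p_{n_0}(y)\Phi(y)-\sum_{n<n_0}\mathcal E_n,\qquad\mathcal E_n:=\sum_y\nabla p_n(y)L\Phi(y).
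\end{equation}
Since $LK=0$ on the support of $\chi_x$,
\[
\mathcal E_n=\sum_yK(y)\sum_kp(k)\bigl(\chi_x(y)-\chi_x(y-k)\bigr)\nabla p_n(y-k).
\]
We claim that, for some $c>0$ and all $n<n_0$,
\begin{equation}\label{eq:En}
|\mathcal E_n|\le Cx^{-1}\ell^{-\alpha}(\ell/x)^c.
\end{equation}

Consider first $|k|\le x/8$. In a non-zero term $|y|\le5x/8$, so $K(y)\le C$ by Proposition~\ref{prop:kernel}(i). Also, the segment from $y-k$ to $y$ avoids $(-x/8,x/8)$. By~\eqref{eq:grad}, replacing $\nabla p_n(y-k)$ by $\nabla p_n(y)$ therefore costs at most
\[
Cx^{-1}\ell^{-1}(\ell/x)^{1/2}\,\EE\bigl[|X|\min(1,|X|/\ell)\bigr]\le Cx^{-1}\ell^{-\alpha}(\ell/x)^{1/2}.
\]
By Taylor's formula and $\EE X=0$, we have $\sum_{|k|\le x/8}p(k)(\chi_x(y)-\chi_x(y-k))=O(x^{-\alpha})$. So what remains is at most $Cx^{-\alpha}\ell^{-1}=Cx^{-1}\ell^{-\alpha}(\ell/x)^{\alpha-1}$.

Now consider $|k|>x/8$. Since $\#A\le2vx$, Proposition~\ref{prop:kernel}(i) gives $\|K\|_q\le Cx^{1/q}$ for $1\le q<1/b$. If $p(k)=O(|k|^{-1-\alpha})$, these terms contribute at most
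\[
Cx^{-1-\alpha}\|K\|_1\|\nabla p_n\|_1\le Cx^{-\alpha}\ell^{-1}.
\]
If instead $\alpha>4/3$, we can choose $b<1/2$ and $q$ with $1-\alpha/2<b<1/q<\alpha-1$. By H\"older's inequality, the contribution is then at most
\[
\PP(|X|>x/8)\,\|K\|_q\,\|\nabla p_n\|_{q/(q-1)}\le Cx^{-\alpha+1/q}\ell^{-1-1/q}=Cx^{-1}\ell^{-\alpha}(\ell/x)^{\alpha-1-1/q}.
\]
This proves~\eqref{eq:En}. Summing it gives $x\sum_{n<n_0}|\mathcal E_n|\le C\delta^{c/\alpha}$.

Finally, by Fourier inversion and dominated convergence, $x^2\nabla p_{n_0}(y)+\fp_\delta'(y/x)\to0$ uniformly in $y$. With Proposition~\ref{prop:kernel}(ii), this gives
\[
x\sum_y\nabla p_{n_0}(y)\Phi(y)\to-\int\fp_\delta'\,\chi k_+=\int\fp_\delta\,(\chi k_+)'.
\]
As $\delta\downarrow0$, the right side tends to $k_+'(0)=1$. In view of~\eqref{eq:duhamel}, and since $K(0)=1$, the proof is complete.
\end{proof}

\end{document}
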